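\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, a4wide}

\title[Ramification portraits of prime degree]{The Realization Problem for Ramification Portraits: Rational Maps of Prime Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37F20; Secondary 37F10, 37P20, 14H30}
\keywords{postcritically finite rational maps, ramification portraits, Hurwitz problem, inseparable reduction, weighted power sums}

\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Roman{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
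\DeclareMathOperator{\ram}{ram}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{abstract}
We consider the problem of deciding which weighted directed graphs are ramification portraits of postcritically finite rational maps. For every prime $p\ge5$, we show that an abstract portrait of degree $p$ with at most $p$ fixed vertices is realized by a rational map whenever no iterate sends more than half of its critical points, counted with multiplicity, to one vertex. We also realize the portraits that violate the last condition, under two explicit hypotheses. There is no bound on the number of critical values or on the lengths of the orbits. For these portraits this answers a question of Floyd, Kim, Koch, Parry and Saenz, who solved the problem for polynomials. The maps are constructed as $p$-adic deformations of $z^p$.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

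A rational map $f$ of degree $d\ge2$ is postcritically finite if each of its critical points has a finite orbit. Its ramification portrait is the finite directed graph which records these orbits together with the local degrees. Such a graph satisfies two evident conditions: the total ramification is $2d-2$, and no vertex has more than $d$ preimages, counted with multiplicity. A graph with these properties is called an abstract portrait of degree $d$. The realization problem asks which abstract portraits come from rational maps of degree $d$.

Two kinds of obstruction are known. The first is that the local degrees may not belong to any branched covering of the sphere. This is the subject of the Hurwitz existence problem. Edmonds, Kulkarni and Stong~\cite{EKS} conjectured that it never happens in prime degree, and Song, Wen and Zhang~\cite{SWZ} recently proved the conjecture. The second obstruction is dynamical: a portrait may belong to branched coverings none of which is equivalent to a rational map. Thurston's theorem~\cite{DH} gives a criterion for a single covering, but not for a portrait.

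Floyd, Kim, Koch, Parry and Saenz~\cite{FKKPS} proved that every abstract polynomial portrait is realized by a polynomial, and asked which portraits of rational type can be realized only topologically. Portraits whose critical points are all fixed were treated by Cordwell, Gilbertson, Nuechterlein, Pilgrim and Pinella~\cite{CGNPP}. DeMarco, Koch and McMullen~\cite{DKM} realized arbitrary dynamics on the postcritical set, without control of the degree. Doyle and Silverman~\cite{DS} constructed a moduli space for each portrait, and the realization problem asks when this space is non-empty.

In this paper we treat prime degrees $p\ge5$. We call a portrait \emph{balanced} if no iterate sends more than $p-1$ of its $2p-2$ critical points to one vertex. We prove that \emph{every} balanced portrait with at most $p$ fixed vertices is realized by a rational map (Theorem~\ref{mainthm1}). The statement is false for $p=2$ and $p=3$, and it is false with $p+1$ fixed vertices. For an unbalanced portrait we obtain the same conclusion under two hypotheses (Theorem~\ref{mainthm2}), which hold in a large class that is easy to recognize (Corollary~\ref{cor3}). We do not obtain a complete classification in prime degree; Remark~\ref{rem:open} lists the portraits that remain undecided. Composite degrees are not considered.

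The idea of building covers of degree $p$ out of polynomials in characteristic $p$ is that of~\cite{SWZ}, and goes back to Wewers~\cite{We} and Zapponi~\cite{Za}. Reduction modulo $p$ was applied to postcritically finite polynomials by Epstein~\cite{Ep}. The local building blocks are governed by a system of weighted power sums, which Sugiyama~\cite{Su1},~\cite[Section~5]{Su2} analysed over $\mathbb{C}$ in order to count polynomials with given fixed-point multipliers. We use the fact that the coordinates of a solution can collide only along subsets of total weight zero. The new difficulty is that the critical values are not at our disposal, since they are themselves points of the source. This forces the marked points to cluster at many interdependent $p$-adic scales, and all the scales must be found at once.

The paper has five sections and an appendix. Sections~\ref{secmain1} and~\ref{secmain2} contain the definitions and the statements. Section~\ref{proof1}, the main part, proves a lifting criterion and deduces Theorem~\ref{mainthm1} from it. Section~\ref{proof2} deduces Theorem~\ref{mainthm2} and Corollary~\ref{cor3} from the same criterion. The Appendix works out two examples.

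\section{Main result 1}\label{secmain1}

We follow the definitions of~\cite{FKKPS}. Let $V$ be a finite set, and let $\tau:V\to V$ and $w:V\to\mathbb{Z}_{\ge1}$ be maps. A vertex $u\in V$ is \emph{critical} if $w(u)\ge2$, and then $\tau(u)$ is a \emph{critical value}. A vertex is \emph{postcritical} if it equals $\tau^n(u)$ for some critical $u$ and some $n\ge1$. For $X\subseteq V$ we put
\[
 \ram(X):=\sum_{u\in X}\bigl(w(u)-1\bigr).
\]

\begin{definition}
The triple $\Gamma=(V,\tau,w)$ is a \emph{portrait of degree $d$} if every vertex is critical or postcritical, $\ram(V)=2d-2$, and $\sum_{\tau(u)=v}w(u)\le d$ for every $v\in V$.

A rational map $f$ of degree $d$ \emph{realizes} $\Gamma$ if there are distinct points $x_u$ $(u\in V)$ such that $f(x_u)=x_{\tau(u)}$ and $f$ has local degree $w(u)$ at $x_u$.
\end{definition}

If $f$ realizes $\Gamma$, then all its critical points are among the $x_u$, by the Riemann--Hurwitz formula. Hence $f$ is postcritically finite and $\Gamma$ is its ramification portrait.

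Our results are best compared with the next two theorems. Neither is used in the proofs.

\begin{theorem}[\cite{FKKPS}]\label{thm:FKKPS}
A portrait of degree $d$ having a fixed vertex of weight $d$ is realized by a polynomial.
\end{theorem}

\begin{theorem}[\cite{SWZ}]\label{thm:SWZ}
Every branch datum of prime degree over the sphere which satisfies the Riemann--Hurwitz formula belongs to a connected branched covering.
\end{theorem}

By Theorem~\ref{thm:SWZ}, every portrait of prime degree is the portrait of a topological branched covering of the sphere. In prime degree, therefore, the question of~\cite{FKKPS} is exactly the question of which portraits are realized by rational maps.

\begin{definition}
We write $u\sim u'$ if $\tau^n(u)=\tau^n(u')$ for some $n\ge0$, and call the equivalence classes the \emph{phases} of $\Gamma$. A portrait of degree $d$ is \emph{balanced} if $\ram(\varphi)\le d-1$ for every phase $\varphi$.
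\end{definition}

Each phase contains exactly one periodic vertex, so $\tau$ permutes the phases in the same way as the periodic vertices. Every cycle of phases contains a critical vertex. A portrait is balanced if and only if $\ram(\tau^{-n}(v))\le d-1$ for all $v\in V$ and $n\ge1$. For $n=1$ this inequality holds in every portrait.

Our first main result is the following.

\begin{mtheorem}\label{mainthm1}
Let $p\ge5$ be a prime. Every balanced portrait of degree $p$ with at most $p$ fixed vertices is realized by a rational map.
\end{mtheorem}

\begin{remark}
The hypotheses on $p$ and on the fixed vertices cannot be dropped. A rational map of degree $p$ has at most $p+1$ fixed points, and $p+1$ fixed points cannot all be critical, by the fixed point formula~\cite[Section~12]{Mi}. On the other hand, $p$ fixed vertices of weight $2$ and one of weight $p-1$ form a balanced portrait. Balanced portraits without fixed vertices which are not realized are given in~\cite{FKKPS} for $p=2$, and in Example~\ref{ex:cubic} for $p=3$.
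\end{remark}

\begin{remark}
A polynomial portrait of degree $p$ is balanced and has at most $p$ cycles. Every portrait whose critical values are periodic is balanced, and every genus zero branch datum underlies such a portrait without fixed vertices. Hence, for $p\ge 5$, Theorem~\ref{mainthm1} contains both the degree $p$ case of Theorem~\ref{thm:FKKPS} and the genus zero case of Theorem~\ref{thm:SWZ}.
\end{remark}

\begin{remark}
The proof does not use Thurston's theorem. It produces a map over $\mathbb{C}_p$ whose reduction is $z^p$, and we then identify the fields $\mathbb{C}_p$ and $\mathbb{C}$. The same applies to Theorem~\ref{mainthm2}.
\end{remark}

\section{Main result 2}\label{secmain2}

We now turn to a portrait $\Gamma$ of prime degree $p$ which is not balanced. Since $\ram(V)=2p-2$, exactly one phase has ramification at least $p$. We call it the \emph{heavy phase}.

\begin{definition}\label{def:center}
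Let $N$ be the least positive integer such that $\ram(\tau^{-N}(v_*))\ge p$ for some vertex $v_*$. This vertex is unique, and we call it the \emph{center} of $\Gamma$. Let $w_1,\dots,w_r$ be the weights of the vertices of $\tau^{-1}(v_*)$, followed by as many ones as are needed to make their sum equal to $p$. We put $b_i:=\ram(\tau^{-(N-1)}(a))$ if the index $i$ belongs to the vertex $a\in\tau^{-1}(v_*)$, and $b_i:=0$ for the added indices.
\end{definition}

We have $N\ge2$, $b_i\le p-1$ and $b_1+\dots+b_r\ge p$. Hence at least two of the $b_i$ are positive, and the corresponding vertices are postcritical.

Our second main result is the following.

\begin{mtheorem}\label{mainthm2}
Let $p\ge5$ be a prime, and let $\Gamma$ be an unbalanced portrait of degree $p$. Assume the following two conditions.
\begin{enumerate}
\item[(a)] The heavy phase does not contain two distinct postcritical vertices $a,a'$ with $\tau(a)=\tau(a')$ and $w(a)+w(a')=p$.
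\item[(b)] There are distinct $\zeta_1,\dots,\zeta_r\in\overline{\F}_p$ with $\sum_i w_i\zeta_i^{\,j}=0$ for $1\le j\le r-2$, such that the coefficient of $z^{p-1}$ in $\prod_i(z-\zeta_i)^{b_i}$ is not zero.
\end{enumerate}
Then $\Gamma$ is realized by a rational map.

Condition {\rm(b)} holds whenever exactly two of the $b_i$ are positive. It also holds whenever the center is not a critical value and fewer than $p$ of the $b_i$ are positive.
\end{mtheorem}

The equations in (b) always have solutions with distinct coordinates, and only finitely many up to affine transformations (Lemma~\ref{lem:power}). So (b) can be checked by a finite computation.

The two theorems together give a statement in which the phases do not appear.

\begin{mcorollary}\label{cor3}
Let $p\ge5$ be a prime, and let $\Gamma$ be a portrait of degree $p$ with at most $p$ fixed vertices. Assume that each vertex $v$ having two or more postcritical preimages satisfies one of the following.
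\begin{enumerate}
\item It has exactly two postcritical preimages, and their total weight is less than $p$.
\item It is not a critical value, and it has fewer than $p$ postcritical preimages.
\end{enumerate}
Then $\Gamma$ is realized by a rational map.
\end{mcorollary}

\begin{remark}\label{rem:open}
In prime degree $p\ge5$, two kinds of portraits are left undecided here: those with exactly $p+1$ fixed vertices, not all of them critical, and the unbalanced ones for which (a) or (b) fails. We do not claim that (a) or (b) is necessary.
\end{remark}

\section{Proof of Theorem~\ref{mainthm1}}\label{proof1}

Throughout this section, $p\ge5$ is a prime, $k:=\overline{\F}_p$, and $\Gamma=(V,\tau,w)$ is a portrait of degree $p$. The coefficient of $z^{p-1}$ in a polynomial $g$ is denoted by $\langle g\rangle$. Since $\binom{j}{p-1}\equiv0 \pmod p$ for $p\le j\le2p-2$, every polynomial of degree at most $2p-2$ in characteristic $p$ satisfies
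\begin{equation}\label{eq:inv}
 \langle g(z+y)\rangle=\langle g(z)\rangle=\langle z^{2p-2}g(1/z)\rangle .
\end{equation}

The set of postcritical vertices is $P:=\tau(V)$. For each $v\in P$ we add new vertices of weight $1$ mapping to $v$, until the preimages of $v$ have total weight $p$. Let $U\supseteq V$ be the enlarged vertex set. Phases are defined in $U$ as before. We put
\[
 U_v:=\{u\in U\mid\tau(u)=v\},\qquad r_v:=\#U_v,\qquad Q:=\{v\in P\mid r_v\ge2\},
\]
so that $\ram(U_v)=p-r_v$. A vertex with at least two postcritical preimages is called a \emph{junction}. We consider the condition
\begin{equation}\label{eq:junction}
 \ram(\varphi)\le(p-1)(r_v-1)\quad\text{for every junction $v$, where $\varphi$ is the phase containing $U_v$.}
\end{equation}

\begin{definition}
A \emph{placement} is an injective map $\varphi\mapsto y_\varphi$ from the set of phases to $k$ such that $y_{\tau(\varphi)}=y_\varphi^{\,p}$. We put $y_u:=y_\varphi$ for $u\in\varphi$, and
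\[
 H(y):=\Bigl\langle\prod_\varphi(z-y_\varphi)^{\ram(\varphi)}\Bigr\rangle .
\]
\end{definition}

Both main theorems rest on the following lifting criterion.

\begin{proposition}\label{prop:lift}
Assume that $\Gamma$ satisfies \eqref{eq:junction} and has a placement $y$. Assume moreover that either
\begin{enumerate}
\item[(i)] $\Gamma$ is balanced and $H(y)\ne0$, or
\item[(ii)] $\Gamma$ is unbalanced and satisfies condition {\rm(b)} of Theorem~\ref{mainthm2}.
\end{enumerate}
Then $\Gamma$ is realized by a rational map.
\end{proposition}

Suitable placements are supplied by the next proposition.

\begin{proposition}\label{prop:place}
Let $\tau$ be a permutation of a finite set $\mathcal F$ with at most $p$ fixed elements. Let $b_\varphi$ $(\varphi\in\mathcal F)$ be integers with $0\le b_\varphi\le p-1$ and $\sum b_\varphi=2p-2$, whose sum over each cycle of $\tau$ is positive. Then there is an injection $y:\mathcal F\to k$ with $y_{\tau(\varphi)}=y_\varphi^{\,p}$ and $\bigl\langle\prod_\varphi(z-y_\varphi)^{b_\varphi}\bigr\rangle\ne0$.
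\end{proposition}

\begin{proof}[Proof of Theorem~\ref{mainthm1}, admitting Propositions~\ref{prop:lift} and~\ref{prop:place}]
A junction has $r_v\ge2$, so a balanced portrait satisfies \eqref{eq:junction}. Proposition~\ref{prop:place}, applied to the set of phases with $b_\varphi=\ram(\varphi)$, gives a placement with $H(y)\ne0$. Hence case (i) of Proposition~\ref{prop:lift} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:place}]
Let $G_1,\dots,G_l$ be the cycles of $\tau$, and put $\omega_j:=\sum_{\varphi\in G_j}b_\varphi$. We number the cycles so that $\omega_1\le\dots\le\omega_l$, and so that among cycles with equal $\omega_j$ those of length one come first. We put
\[
 g_j:=\prod_{\varphi\in G_j}(z-y_\varphi)^{b_\varphi},\qquad h_j:=\langle g_jg_{j+1}\cdots g_l\rangle .
\]
Let $j_0$ be the largest $j$ with $\omega_j+\dots+\omega_l\ge p-1$. We place $G_l,G_{l-1},\dots,G_1$ in this order, so that $h_j\ne0$ for every $j\le j_0$.

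Suppose that $G_{j+1},\dots,G_l$ have been placed, and let $q$ be the length of $G_j$. For $j\le j_0$ we regard $h_j$ as a polynomial in the $q$ variables $y_\varphi$ $(\varphi\in G_j)$. If $j<j_0$, its part of highest degree is $\pm h_{j+1}\prod y_\varphi^{b_\varphi}$. If $j=j_0$, that part is the coefficient of $z^i$ in $g_j$, where $i=p-1-(\omega_{j+1}+\dots+\omega_l)$; it is not zero, because $1\le i\le\omega_j$ and $b_\varphi\le p-1$. In both cases $h_j$ is a non-zero polynomial, and its degree $\nu$ satisfies
\[
 \nu\le\omega_j,\qquad \nu\le\omega_j+\dots+\omega_l-(p-1)\le p-j .
\]
For $j>j_0$ there is no condition, so we replace $h_j$ by $1$ and put $\nu:=0$.

We substitute $(y,y^p,\dots,y^{p^{q-1}})$ with $y\in\F_{p^q}$ for the variables. These $q$ functions are independent linear forms in the $\F_p$-coordinates of $y$. By the Schwartz--Zippel bound, $h_j\ne0$ for at least $(p-\nu)p^{q-1}$ values of $y$. We need one which lies in no proper subfield of $\F_{p^q}$, and in none of the $t$ cycles of length $q$ already placed. By our numbering,
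\begin{equation}\label{eq:count}
 (t+1)\,\omega_j\le2p-1-j .
\end{equation}

\emph{The case $q\ge3$.} At most $p^{q-2}+qt\le p^{q-3}(p+3t)$ values are excluded, so it suffices to have $(p-\nu)p^2>p+3t$. This holds because $t\le2p-3$ always, and $t\le1$ when $\nu=p-1$.

\emph{The case $q=2$.} Here $p+2t$ values are excluded, so it suffices to have $(p-1-\nu)p>2t$. By \eqref{eq:count} we have $t\le2p-3$ for $\nu\le1$, $t\le p-2$ for $2\le\nu\le p-3$, and $t\le1$ for $\nu=p-2$. The inequality follows in each of these ranges.

If $\nu=p-1$, then $j=1$ and $\omega_1\ge p-1$, so $l\le2$. If $l=1$, both $b_\varphi$ equal $p-1$, and $h_1=(y-y^p)^{p-1}\neq0$ for $y\notin\F_p$ by \eqref{eq:inv}. If $l=2$, then $j_0=2$. We name the two variables $Y_0,Y_1$ so that the part of $h_1$ of highest degree is $\pm Y_0^{b}Y_1^{b'}$, with $b\le b'$ and $b+b'=p-1$. Let $y'$ be one of the positions of $G_2$, and consider
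\[
 h_1\cdot(Y_0-Y_1)(Y_0-y')(Y_0-y'^{\,p}).
\]
Its part of highest degree is $\pm(Y_0^{b+3}Y_1^{b'}-Y_0^{b+2}Y_1^{b'+1})$. The first monomial if $b=0$, and the second if $b\ge1$, has both exponents at most $p-1$. The monomials with both exponents at most $p-1$ give linearly independent functions of $(y,y^p)$ for $y\in\F_{p^2}$, and the relations $Y_0^p=Y_1$, $Y_1^p=Y_0$ lower the degree. Hence the product is non-zero at some $(y,y^p)$, and this $y$ is as required.

\emph{The case $q=1$.} It suffices to have $\nu+t\le p-1$. This is clear if $\nu=0$ or $t=0$. Suppose that $\nu,t\ge1$ and $j\ge2$. If $\omega_j=1$, then $G_1$ also has length one, so $t\le p-2$. If $\omega_j\ge2$, then \eqref{eq:count} gives
\[
 2(t+1+\omega_j)\le(t+1)\,\omega_j+4\le2p+1,
\]
so $\nu+t\le\omega_j+t\le p-1$.

It remains to consider $q=1$ and $j=1$. Then $\omega_1\le p-1$, so $j_0\ge2$ and $h_2\ne0$. At most $p-1$ elements of $\F_p$ have been used; let $y_0\in\F_p$ be an unused one. We replace every position $y_\varphi$ by $1/(y_\varphi-y_0)$, and place $G_1$ at $0$. By \eqref{eq:inv}, the resulting value of $h_1$ is a non-zero multiple of the old value of $h_2$.
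\end{proof}

The remainder of this section proves Proposition~\ref{prop:lift}. We prepare three lemmas. The first describes the shape of a single fiber. It is a characteristic $p$ version of the analysis of weighted power sums in~\cite{Su1} and~\cite{Su2}.

\begin{lemma}\label{lem:power}
Let $r\ge2$, let $w_1,\dots,w_r$ be positive integers with sum $p$, and let $k'\supseteq k$ be an algebraically closed field. Let $\Sigma$ be the set of $\zeta\in k'^{\,r}$ such that
\[
 \zeta_1=0,\qquad\sum_iw_i\zeta_i^{\,j}=0\quad(1\le j\le r-2),\qquad\sum_iw_i\zeta_i^{\,r-1}=1 .
\]
\begin{enumerate}
\item The set $\Sigma$ is non-empty, finite, and contained in $k^r$. Every $\zeta\in\Sigma$ has distinct coordinates. Every non-zero solution of the homogeneous equations above is a multiple of an element of $\Sigma$.
\item Let $t_1=0,t_2,\dots,t_r\in k'$ be distinct, let $\kappa\in k'^{\,\times}$, and put
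\[
 g(z):=z^p+\kappa\int_0^z\prod_i(z-t_i)^{w_i-1}\,dz .
\]
Then $g(t_i)=0$ for every $i$ if and only if $t=c\zeta$ with $\zeta\in\Sigma$ and $c^{r-1}=\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $r-2$ homogeneous equations in $\zeta_2,\dots,\zeta_r$ have a non-zero solution. Take any such solution, and suppose that $\zeta_1,\dots,\zeta_r$ take exactly $l$ values; then $l\ge2$. The total weight of each value lies between $1$ and $p-1$, so it is not zero in $k$. The power sum with $j=0$ also vanishes, so the Vandermonde determinant rules out $l\le r-1$. Hence the coordinates are distinct, and the same determinant shows that $\sum w_i\zeta_i^{r-1}\ne0$. The projective variety of solutions misses the hyperplane $\zeta_2=0$, so it is finite. Therefore $\Sigma$ is non-empty and finite. Being defined over $\F_p$, it lies in $k^r$.

(2) The integrand has degree $p-r\le p-2$, so $g$ is a monic polynomial of degree $p$. Put $g_1:=\prod(z-t_i)^{w_i}$. Since $w_i<p$, the equality $g(t_i)=0$ implies that $(z-t_i)^{w_i}$ divides $g$. Hence $g$ vanishes at all $t_i$ if and only if $g=g_1$. The polynomial $g-g_1$ has degree less than $p$ and vanishes at $0$, so $g=g_1$ is equivalent to $g'=g_1'$, that is, to
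\[
 \sum_i\frac{w_i}{z-t_i}=\frac{\kappa}{\prod_i(z-t_i)} .
\]
Expanding at infinity, this says that $\sum w_it_i^{\,j}=0$ for $j\le r-2$ and $\sum w_it_i^{\,r-1}=\kappa$.
\end{proof}

The second lemma determines the $p$-adic distances between the marked points. For distinct $u\sim u'$ in $U$, let $n(u,u')\ge1$ be the least $n$ with $\tau^n(u)=\tau^n(u')$, and let $m(u,u')\in Q$ be this common vertex. If $n(u,u')\ge2$, then $m(u,u')$ is a junction. For $s\in\mathbb{R}^Q$ and distinct $u,u'\in U$, we put
\[
 d_s(u,u'):=\begin{cases}s_{m(u,u')}\big/p^{\,n(u,u')-1}&\text{if }u\sim u',\\0&\text{otherwise.}\end{cases}
\]
For each $v\in Q$ we fix $u_v\in U_v$, taking the periodic vertex if $U_v$ contains one. We define linear forms in $s$ by
\[
 E_v(s):=\sum_{u\notin U_v}\bigl(w(u)-1\bigr)\,d_s(u_v,u),\qquad L_v(s):=(r_v-1)s_v-E_v(s).
\]
They have coefficients in $\mathbb{Z}[1/p]$ and do not depend on the choice of $u_v$.

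\begin{lemma}\label{lem:depth}
Assume \eqref{eq:junction}.
\begin{enumerate}
\item The forms $L_v$ $(v\in Q)$ are linearly independent. The solution $\sigma$ of the equations $L_v(\sigma)=1$ has positive rational coordinates.
\item If $u\sim u'$ are distinct, $0\le j\le n(u,u')-2$ and $\tau^{j+1}(u)\in Q$, then
\[
 \sigma_{\tau^{j+1}(u)}\big/p^{\,j}>d_\sigma(u,u').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $E_v$ involves only coordinates indexed by junctions. Its coefficients are non-negative, and their sum is at most $(\ram(\varphi)-p+r_v)/p$, where $\varphi$ is the phase containing $U_v$. Put $\mu:=p/(p-1)$. If $v$ is a junction and all coordinates of $s$ at junctions lie in $[0,\mu]$, then \eqref{eq:junction} gives
\begin{equation}\label{eq:cube}
 1+E_v(s)\le\frac{\ram(\varphi)+r_v-1}{p-1}\le(r_v-1)\,\mu .
\end{equation}
Hence the affine map $s\mapsto\bigl((1+E_v(s))/(r_v-1)\bigr)_v$, restricted to the junctions, sends the cube with side $[0,\mu]$ into itself. Its linear part has non-negative entries and row sums less than $1$. So it has a unique fixed point, which lies in the cube, and the other coordinates of $\sigma$ are determined by this point. This proves (1), together with the bounds
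\begin{equation}\label{eq:bounds}
 \sigma_v\le\frac p{p-1}\quad\text{for every junction }v,\qquad\sigma_v\ge\frac1{r_v-1}\ge\frac1{p-1}\quad\text{for every }v\in Q .
\end{equation}

(2) The vertex $m(u,u')$ is a junction, so for $j\le n(u,u')-3$ the assertion follows from \eqref{eq:bounds}. For $j=n(u,u')-2$ we must show that $p\sigma_v>\sigma_{\tau(v)}$ whenever $v\in Q$ and $\tau(v)$ is a junction. Suppose not. Then \eqref{eq:bounds} forces $\sigma_{\tau(v)}=\mu$, $r_v=p$ and $E_v(\sigma)=0$. The last two equalities mean that the phase $\psi$ containing $U_v$ has $\ram(\psi)=0$.

Now let $v'$ be any junction with $\sigma_{v'}=\mu$, and let $\varphi\supseteq U_{v'}$ be the corresponding phase. Equality holds throughout \eqref{eq:cube} for $v'$. Hence $\ram(\varphi)\ge p-1>\ram(U_{v'})$, so $\varphi\setminus U_{v'}$ contains a critical vertex $u''$. The equality also forces $n(u_{v'},u'')=2$ and $\sigma_{\tau(v')}=\mu$. In particular $\tau(v')$ is again a junction with $\sigma_{\tau(v')}=\mu$. Applying this to $\tau(v),\tau^2(v),\dots$, we find that all the phases $\tau(\psi),\tau^2(\psi),\dots$ have positive ramification. But $\psi$ is one of them, which is a contradiction.
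\end{proof}

The third lemma produces a deformation of $z^p$ with prescribed critical points.

\begin{lemma}\label{lem:hensel}
Let $R$ be a complete local domain of characteristic zero and residue characteristic $p$. Let $C=\sum_{j=0}^{2p-2}C_jz^j\in R[z]$. Assume that $\varepsilon_0C_{p-1}=p$ for some $\varepsilon_0$ in the maximal ideal, and that $C_j\in C_{p-1}R$ for $j<p-1$. Then there are $\alpha_i,\beta_j\in R$ and $\eta\in1+\varepsilon_0R$ such that the polynomials
\[
 A:=z^p+p\sum_{i=1}^{p-1}\alpha_iz^i,\qquad B:=1+\varepsilon_0\sum_{j=1}^{p-1}\beta_jz^j
\]
satisfy $A'B-AB'=\eta\,\varepsilon_0\,C$.
\end{lemma}

\begin{proof}
Put $q_m:=\sum(i-j)\alpha_i\beta_j$, the sum being over $1\le i,j\le p-1$ with $i+j=m$. Comparing coefficients, the required identity is equivalent to
\[
 i\alpha_i+\varepsilon_0q_i=\eta\,\frac{C_{i-1}}{C_{p-1}},\qquad1+\varepsilon_0q_p=\eta,\qquad(p-j)\beta_j+p\,q_{p+j}=\eta\,C_{p+j-1}
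\]
for $1\le i,j\le p-1$. Modulo the maximal ideal this is an invertible linear system in $\alpha_i$, $\beta_j$ and $\eta$. Hensel's lemma gives a solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
We treat cases (i) and (ii) together, in five steps.

\smallskip
\emph{Step 1: the scales.}
In case (i) we put $S:=U$ and $\rho(s):=0$. In case (ii) we put
\[
 S:=\{u\in U\mid\tau^N(u)=v_*\},\qquad\rho(s):=s_{v_*}\big/p^{N-1},
\]
with $N$ and $v_*$ as in Definition~\ref{def:center}. We fix $u_*\in S$ and define the linear form
\[
 D(s):=\bigl(\ram(S)-p+1\bigr)\rho(s)+\sum_{u\notin S}\bigl(w(u)-1\bigr)\,d_s(u_*,u).
\]
It has non-negative coefficients in $\mathbb{Z}[1/p]$, and it is zero in case (i). The forms $L_v+D$ are linearly independent. Indeed, a common zero $s$ satisfies $s=-D(s)\sigma$, hence $D(s)(1+D(\sigma))=0$, and hence $s=0$.

From now on we put
\[
 e:=\frac1{1+D(\sigma)},\qquad s:=e\sigma,\qquad d:=d_s,\qquad\rho:=\rho(s).
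\]
Then $e>0$, and
\begin{equation}\label{eq:scales}
 (r_v-1)s_v=e+E_v(s)\quad(v\in Q),\qquad e+D(s)=1 .
\end{equation}
By Lemma~\ref{lem:depth}(2), for fixed $u$ the number $d(u,u')$ decreases strictly as $n(u,u')$ increases. In particular,
\begin{equation}\label{eq:sep}
\begin{gathered}
 d(u,u')<s_v\quad\text{for }v\in Q,\ u\in U_v,\ u'\notin U_v,\\
 d(u_*,u)\ge\rho\quad\text{for }u\in S\setminus\{u_*\},\qquad d(u_*,u)<\rho\quad\text{for }u\notin S .
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: the equations in characteristic $p$.}
For $v\in Q$, let $\Sigma_v\subset k^{U_v}$ be the set of Lemma~\ref{lem:power} for the weights $w(a)$ $(a\in U_v)$, with $u_v$ as the first index. An element $\zeta\in\prod_v\Sigma_v$ assigns a value $\zeta_a$ to every $a$ with $\tau(a)\in Q$.

Given non-zero elements $\delta_{uu'}$ $(u\ne u')$ of a ring of characteristic $p$, we put $t_u:=\delta_{uu_*}$ if $u\in S\setminus\{u_*\}$ and $d(u,u_*)=\rho$, and $t_u:=0$ for the other $u\in S$. We then put
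\begin{equation}\label{eq:gamma}
 \gamma:=\Bigl\langle\prod_{u\in S}(z-t_u)^{w(u)-1}\Bigr\rangle\prod_{u\notin S}\delta_{u_*u}^{\,w(u)-1},\qquad
 \kappa_v:=\gamma^{-1}\prod_{u\notin U_v}\delta_{u_vu}^{\,w(u)-1},
\end{equation}
the latter when $\gamma$ is invertible.

Let $k'\supseteq k$ be algebraically closed. For a placement $y$, an element $\zeta\in\prod_v\Sigma_v$ and $c\in(k'^{\,\times})^Q$, consider the particular values
\begin{equation}\label{eq:delta}
 \delta_{uu'}=\begin{cases}\Bigl(c_m\bigl(\zeta_{\tau^{n-1}(u)}-\zeta_{\tau^{n-1}(u')}\bigr)\Bigr)^{1/p^{n-1}}&\text{if }u\sim u',\\[1ex]y_u-y_{u'}&\text{otherwise,}\end{cases}
\end{equation}
where $n=n(u,u')$ and $m=m(u,u')$. For a linear form $\ell=\sum\ell_vs_v$ with coefficients in $\mathbb{Z}[1/p]$, we write $c^\ell:=\prod c_v^{\ell_v}$.

With the values \eqref{eq:delta}, the first factor of $\gamma$ can be computed by \eqref{eq:inv}. In case (i) it equals $H(y)$. In case (ii) it equals
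\[
 \Bigl(c_{v_*}^{\,\ram(S)-p+1}\,\Bigl\langle\prod_{a\in U_{v_*}}(z-\zeta_a)^{b_a}\Bigr\rangle\Bigr)^{1/p^{N-1}},
\]
where the $b_a$ are the numbers of Definition~\ref{def:center}. Hence $\gamma=\theta c^D$, where $\theta\in k$ depends only on $y$ and $\zeta$. If $\theta\ne0$, the equations
\begin{equation}\label{eq:c}
 c_v^{\,r_v-1}=\kappa_v\qquad(v\in Q)
\end{equation}
take the form $c^{L_v+D}=\theta_v$, with $\theta_v\in k^\times$ depending only on $y$ and $\zeta$. Since the forms $L_v+D$ are independent, \emph{these equations have a solution $c$, and all their solutions lie in $(k^\times)^Q$.}

By hypothesis we can choose $y$ and $\zeta$ with $\theta\ne0$. In case (ii) this uses Lemma~\ref{lem:power}(1) and the invariance of condition (b) under affine changes of the $\zeta_i$. We fix such a choice $(y^0,\zeta^0)$ and a solution $c^0$ of \eqref{eq:c}.

\smallskip
\emph{Step 3: a family of maps.}
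Choose $M\ge1$ such that $e$ and all $s_v/p^{\,j}$ with $0\le j\le\#U$ lie in $\frac1M\mathbb{Z}$. Let $K\subset\mathbb{C}_p$ be obtained by adjoining an $M$-th root of $p$ to the completed maximal unramified extension of $\mathbb{Q}_p$. Let $O$ be its valuation ring and $\mathfrak m$ the maximal ideal, so that $O/\mathfrak m=k$. For $a\in\frac1M\mathbb{Z}$, we denote by $\pi^a$ the $(Ma)$-th power of the chosen root; thus $\pi^1=p$. We fix a set-theoretic lift $[\,\cdot\,]:k\to O$ with $[0]=0$.

Let $\Lambda\subset K^U$ be the lattice on which all the linear forms
\[
 x_u\qquad\text{and}\qquad\delta_{uu'}(x):=\pi^{-d(u,u')}(x_u-x_{u'})
\]
are integral. These forms generate the dual lattice. We define $\Lambda'$ in the same way, with $d$ replaced by $pd$. Both lattices have rank $\#U$.

We define $x^0\in O^U$ by
\[
 x^0_u:=[y^0_u]+\sum_{j\ge0}\Bigl[\bigl(c^0_{\tau^{j+1}(u)}\,\zeta^0_{\tau^j(u)}\bigr)^{1/p^j}\Bigr]\,\pi^{s_{\tau^{j+1}(u)}/p^j},
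\]
omitting the terms with $\tau^{j+1}(u)\notin Q$. The sum is finite, because $\zeta^0$ vanishes at periodic vertices. Suppose that $u\sim u'$ are distinct, and let $n=n(u,u')$. In $x^0_u-x^0_{u'}$ the terms with $j\ge n$ cancel. The terms with $j\le n-2$ have valuation greater than $d(u,u')$, by Lemma~\ref{lem:depth}(2). Hence $x^0\in\Lambda$, and the reductions of the $\delta_{uu'}(x^0)$ are the non-zero values \eqref{eq:delta} for $(y^0,\zeta^0,c^0)$.

Let $\lambda_1,\dots,\lambda_{\#U}$ be a basis of $\Lambda$, and put
\[
 R:=O[[T_1,\dots,T_{\#U}]],\qquad x:=x^0+\sum_iT_i\lambda_i .
\]
A bar will denote reduction modulo $\mathfrak mR$. All the $\delta_{uu'}:=\delta_{uu'}(x)$ are units of $R$. From now on, $\gamma$ and $\kappa_v$ denote the elements \eqref{eq:gamma} of $\bar R=k[[T]]$ formed from the $\bar\delta_{uu'}$. They are units, by our choice of $(y^0,\zeta^0)$.

Consider the polynomial $C(z):=\prod_u(z-x_u+x_{u_*})^{w(u)-1}$. By \eqref{eq:sep} we have
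\[
 C(\pi^\rho z)=\pi^{D(s)+(p-1)\rho}\,C^\sharp(z),
\]
where $C^\sharp\in R[z]$ and $\langle C^\sharp\rangle$ reduces to $\gamma$. Hence $C_{p-1}=\pi^{D(s)}\langle C^\sharp\rangle$ divides $C_j$ for $j<p-1$. By \eqref{eq:scales}, Lemma~\ref{lem:hensel} applies with $\varepsilon_0=\pi^e/\langle C^\sharp\rangle$. With the resulting $A$ and $B$, we put
\[
 f(z):=x_{u_*}^{\,p}+\frac{A(z-x_{u_*})}{B(z-x_{u_*})} .
\]
This is a power series over $R$ whose coefficients tend to zero $p$-adically. It satisfies
\begin{equation}\label{eq:f}
 \bar f=z^p,\qquad f'(z)=\pi^eG(z)\prod_{u\in U}(z-x_u)^{w(u)-1},
\end{equation}
where $G$ is a series of the same kind with $\bar G=\gamma^{-1}$.

\smallskip
\emph{Step 4: the orbit relations.}
We put
\[
 \Phi_u:=f(x_u)-x_{\tau(u)},\qquad\Phi_{u'u}:=\pi^{-p\,d(u,u')}(\Phi_{u'}-\Phi_u)\quad(u\sim u',\ u\ne u').
\]
We show that all these elements lie in $R$, and we compute their reductions. First, \eqref{eq:f} gives
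\begin{equation}\label{eq:red1}
 \bar\Phi_u=\bar x_u^{\,p}-\bar x_{\tau(u)} .
\end{equation}

Fix $u\in U$ and put $v:=\tau(u)$. For a positive $a\in\frac1M\mathbb{Z}$, consider
\[
 g(z):=\pi^{-pa}\bigl(f(x_u+\pi^az)-f(x_u)\bigr).
\]
Since $\bar f=z^p$, the terms of $g$ of degree at least $p$ have coefficients in $R$ and reduce to $z^p$. The terms of lower degree are determined by $g'$, and no division by $p$ is involved. By \eqref{eq:f}, they are divisible by $\pi^{\Delta(a)}$, where
\[
 \Delta(a):=e+\sum_{u'\in U}\bigl(w(u')-1\bigr)\min\{a,d(u,u')\}-(p-1)a
\]
and $d(u,u):=\infty$. The function $\Delta$ is concave, and $\Delta(0)=e>0$. If $v\notin Q$, then $w(u)=p$, so $\Delta(a)\ge e$ for all $a\ge0$. If $v\in Q$, then \eqref{eq:sep} and \eqref{eq:scales} give
\[
 \Delta(s_v)=e+(p-r_v)s_v+E_v(s)-(p-1)s_v=0,
\]
so $\Delta(a)>0$ for $0\le a<s_v$.

Suppose that $u'\sim u$ and $\tau(u')\ne v$. We take $a=d(u,u')$. Then $\Delta(a)>0$ by \eqref{eq:sep}, so $\bar g=z^p$. Moreover $d(\tau(u),\tau(u'))=pa$. Hence $\Phi_{u'u}=g(\delta_{u'u})-\delta_{\tau(u')\tau(u)}$ lies in $R$, and
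\begin{equation}\label{eq:red2}
 \bar\Phi_{u'u}=\bar\delta_{u'u}^{\,p}-\bar\delta_{\tau(u')\tau(u)} .
\end{equation}

Suppose next that $v\in Q$ and $u=u_v$. We take $a=s_v$ and put $\delta_{uu}:=0$. Then $\Phi_{u'u}=g(\delta_{u'u})\in R$ for every $u'\in U_v\setminus\{u\}$, and \eqref{eq:f} gives
\begin{equation}\label{eq:red3}
 \bar\Phi_{u'u}=\bar g(\bar\delta_{u'u}),\qquad\bar g(z)=z^p+\kappa_v\int_0^z\prod_{u''\in U_v}(z-\bar\delta_{u''u})^{w(u'')-1}\,dz .
\end{equation}
For any other pair in $U_v$, the corresponding element is, up to sign, one of these or a difference of two of them.

We have shown that $(\Phi_u)_{u}\in\Lambda'\otimes R$. Therefore the ideal $I\subseteq R$ generated by all the $\Phi_u$ and $\Phi_{u'u}$ is generated by $\#U$ elements, namely the coordinates of this vector in a basis of $\Lambda'$.

\smallskip
\emph{Step 5: lifting.}
At $T=0$, the expressions \eqref{eq:red1} and \eqref{eq:red2} vanish, because $y^0$ is a placement and because of \eqref{eq:delta}. The expressions \eqref{eq:red3} vanish there by Lemma~\ref{lem:power}(2) and \eqref{eq:c}. Hence $I$ is a proper ideal.

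We claim that $R/(I+\mathfrak mR)$ has dimension zero. Let $\mathfrak q$ be a prime ideal containing $I+\mathfrak mR$, and let $k'$ be an algebraic closure of the fraction field of $R/\mathfrak q$. We work with images in $k'$, where the $\bar\delta_{uu'}$ and $\gamma$ are non-zero. The $\bar x_u$ are constant on each phase and distinct on distinct phases. By \eqref{eq:red1} they lie in $k$ and form a placement $y$. By \eqref{eq:red3} and Lemma~\ref{lem:power}(2), for each $v\in Q$ we have $\bar\delta_{au_v}=c_v\zeta_a$ $(a\in U_v)$, for some $\zeta\in\Sigma_v$ and some $c_v$ satisfying \eqref{eq:c}. By \eqref{eq:red2}, all the $\bar\delta_{uu'}$ are then given by \eqref{eq:delta}. Step~2 shows that $c\in(k^\times)^Q$, so all the $\bar\delta_{uu'}$ lie in $k$. The forms $x_u$ and $\delta_{uu'}$ generate the dual of $\Lambda$, so the images of the $T_i$ lie in $k$ as well. As they are not units, they are zero. Thus $\mathfrak q$ is the maximal ideal, which proves the claim.

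On the other hand, $R$ is a regular local ring of dimension $\#U+1$, and $I$ has $\#U$ generators. By Krull's height theorem, $I$ is contained in a non-maximal prime ideal $\mathfrak P$. By the claim, $\mathfrak P$ does not contain $p$, and the complete local domain $R/\mathfrak P$ is finite over $O$. Hence we obtain a homomorphism from $R$ to the valuation ring of $\mathbb{C}_p$ which is injective on $O$ and kills $I$.

We apply this homomorphism to $x$ and $f$. The points $x_u$ remain distinct, since $x_u-x_{u'}$ is $\pi^{d(u,u')}$ times a unit. The polynomials $A$ and $B$ reduce to $z^p$ and $1$, and $A$ is monic, so they are coprime and $f$ has degree $p$. The $x_u$ are not poles of $f$, and $f(x_u)=x_{\tau(u)}$. By \eqref{eq:f}, the local degree of $f$ at $x_u$ is $w(u)$. Therefore $f$ realizes $\Gamma$ over $\mathbb{C}_p$, and hence over the isomorphic field $\mathbb{C}$.
\end{proof}

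This completes the proof of Theorem~\ref{mainthm1}.

\section{Proof of Theorem~\ref{mainthm2}}\label{proof2}

We keep the notation of Section~\ref{proof1}, and assume that $\Gamma$ is unbalanced and satisfies (a) and (b). We check the hypotheses of Proposition~\ref{prop:lift}.

Let $v$ be a junction, and let $\varphi$ be the phase containing $U_v$. If $r_v\ge3$, then $\ram(\varphi)\le2p-2\le(p-1)(r_v-1)$. If $r_v=2$, then $U_v$ consists of two postcritical vertices of total weight $p$. By (a), $\varphi$ is not the heavy phase, so $\ram(\varphi)\le p-1$. Hence \eqref{eq:junction} holds.

The phases other than the heavy one have total ramification at most $p-2$, so $\Gamma$ has at most $p-1$ cycles. The map $y\mapsto y^p$ on $k$ has $p$ fixed points, $p(p-1)/2$ cycles of length two, and at least $(p^q-p^{q-2})/q$ cycles of each length $q\ge3$. All these numbers are at least $p-1$, so $\Gamma$ has a placement. Case (ii) of Proposition~\ref{prop:lift} now shows that $\Gamma$ is realized by a rational map.

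It remains to verify the two sufficient conditions for (b).

Suppose first that exactly two of the $b_i$ are positive, say $b_1$ and $b_2$. Take any $\zeta$ given by Lemma~\ref{lem:power}(1). By \eqref{eq:inv},
\[
 \bigl\langle(z-\zeta_1)^{b_1}(z-\zeta_2)^{b_2}\bigr\rangle=\binom{b_1}{p-1-b_2}(\zeta_2-\zeta_1)^{b_1+b_2-p+1}.
\]
This is not zero, because $0\le p-1-b_2\le b_1\le p-1$.

Suppose next that the center is not a critical value, and that the positive $b_i$ are $b_1,\dots,b_n$ with $n\le p-1$. Then $r=p$ and all $w_i$ equal $1$. Hence every enumeration $\zeta_1,\dots,\zeta_p$ of $\F_p$ solves the equations in (b). Put $b_0:=2p-2-(b_1+\dots+b_n)$, so that $0\le b_0\le p-2$. We apply Proposition~\ref{prop:place} to the identity permutation of $\{i\mid 0\le i\le n,\ b_i>0\}$, which has at most $p$ elements. It gives distinct $y_i\in\F_p$ with $\langle\prod(z-y_i)^{b_i}\rangle\ne0$. For $1\le i\le n$, we put $\zeta_i:=y_i$ if $b_0=0$, and $\zeta_i:=1/(y_i-y_0)$ if $b_0>0$. By \eqref{eq:inv} we have $\langle\prod_{i=1}^n(z-\zeta_i)^{b_i}\rangle\ne0$. Completing $\zeta_1,\dots,\zeta_n$ to an enumeration of $\F_p$, we obtain (b). This completes the proof of Theorem~\ref{mainthm2}.

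\begin{proof}[Proof of Corollary~\ref{cor3}]
If $\Gamma$ is balanced, Theorem~\ref{mainthm1} applies. Suppose that it is not. A vertex whose preimages are two postcritical vertices of total weight $p$ satisfies neither (1) nor (2), so (a) holds. Every positive $b_i$ belongs to a postcritical preimage of the center, and there are at least two of them. Hence the center satisfies (1) or (2), and (b) follows from the last part of Theorem~\ref{mainthm2}.
\end{proof}

\section*{Appendix}

\setcounter{theorem}{0}
\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{equation}{0}

We compare the scales of Section~\ref{proof1} with a map that can be written down explicitly, and then show that Theorem~\ref{mainthm1} fails in degree three.

\begin{example}
Let $p=5$. Consider the portrait with vertices $c_1,\dots,c_4$ of weight $3$ and $a_1,\dots,a_4,o$ of weight $1$, where $c_i\mapsto a_i\mapsto o\mapsto o$. It is unbalanced, with $N=2$ and center $o$. Theorem~\ref{mainthm2} applies; indeed $\langle(z^4-1)^2\rangle=-2\ne0$. The equations \eqref{eq:scales} read
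\[
 4s_o=e+\tfrac85s_o,\qquad2s_{a_i}=e+\tfrac65s_o,\qquad e+\tfrac45s_o=1 .
\]
Hence $e=3/4$, $s_o=5/16$ and $s_{a_i}=9/16$. In particular $d(o,a_i)=5/16$ and $d(o,c_i)=1/16$.

On the other hand, let $\lambda^4=-27/125$, and put
\[
 f(z):=\frac{z^5+\frac{25}9\lambda z}{1+z^4/\lambda} .
\]
The numerator of $f'$ is a constant multiple of $(z^4-\frac53\lambda)^2$. At a root $c$ of this polynomial we have $f(c)=\frac53\lambda c$, and therefore $f(c)^4=-\frac{25}9\lambda$. So the four critical values are the non-zero zeros of $f$, and $f$ realizes the portrait with $x_o=0$. The $5$-adic valuation of $\lambda$ is $-3/4$. Hence $f$ reduces to $z^5$, the critical values have valuation $5/16$, and the critical points have valuation $1/16$, as predicted.
\end{example}

\begin{example}\label{ex:cubic}
Let $p=3$, and consider four vertices of weight $2$ forming two cycles of length two. This portrait is balanced and has no fixed vertex. Suppose that $f$ realizes it, with cycles $\{0,\infty\}$ and $\{x,y\}$. Then
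\[
 f(z)=\frac{c\,(z-a)}{z^2(z-b)},\qquad abc\ne0,\quad a\ne b .
\]
The points $x$ and $y$ are the roots of $2z^2-(3a+b)z+2ab$, so $xy=ab$ and $x+y=(3a+b)/2$. Since $f$ exchanges them, they are also the roots of $zf(z)=ab$, that is, of
\[
 z^2-\Bigl(b+\frac c{ab}\Bigr)z+\frac cb .
\]
Comparing products gives $c=ab^2$, and comparing sums then gives $2b=(3a+b)/2$. Hence $a=b$, which is a contradiction. In the proof of Proposition~\ref{prop:place}, this portrait corresponds to the case $q=l=2$, $\nu=p-1$, where the assumption $p\ge5$ is needed.
\end{example}

\begin{thebibliography}{99}

\bibitem{CGNPP} K.~Cordwell, S.~Gilbertson, N.~Nuechterlein, K.~M.~Pilgrim and S.~Pinella, On the classification of critically fixed rational maps. \textit{Conform. Geom. Dyn.} 19 (2015), 51--94.

\bibitem{DKM} L.~G.~DeMarco, S.~C.~Koch and C.~T.~McMullen, On the postcritical set of a rational map. \textit{Math. Ann.} 377 (2020), 1--18.

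\bibitem{DH} A.~Douady and J.~H.~Hubbard, A proof of Thurston's topological characterization of rational functions. \textit{Acta Math.} 171 (1993), 263--297.

\bibitem{DS} J.~R.~Doyle and J.~H.~Silverman, Moduli spaces for dynamical systems with portraits. \textit{Illinois J. Math.} 64 (2020), 375--465.

\bibitem{EKS} A.~L.~Edmonds, R.~S.~Kulkarni and R.~E.~Stong, Realizability of branched coverings of surfaces. \textit{Trans. Amer. Math. Soc.} 282 (1984), 773--790.

\bibitem{Ep} A.~Epstein, Integrality and rigidity for postcritically finite polynomials. \textit{Bull. Lond. Math. Soc.} 44 (2012), 39--46.

\bibitem{FKKPS} W.~Floyd, D.~Kim, S.~Koch, W.~Parry and E.~Saenz, Realizing polynomial portraits. arXiv:2105.10055.

\bibitem{Mi} J.~Milnor, \textit{Dynamics in One Complex Variable}, 3rd ed. Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem{SWZ} J.~Song, H.~Wen and Z.~Zhang, The Hurwitz existence problem in prime degree. arXiv:2609.20572.

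\bibitem{Su1} T.~Sugiyama, The moduli space of polynomial maps and their fixed-point multipliers. \textit{Adv. Math.} 322 (2017), 132--185.

\bibitem{Su2} T.~Sugiyama, The moduli space of polynomial maps and their fixed-point multipliers: II. Improvement to the algorithm and monic centered polynomials. \textit{Ergodic Theory Dynam. Systems} (2023).

\bibitem{We} S.~Wewers, Three point covers with bad reduction. \textit{J. Amer. Math. Soc.} 16 (2003), 991--1032.

\bibitem{Za} L.~Zapponi, Specialization of polynomial covers of prime degree. \textit{Pacific J. Math.} 214 (2004), 161--183.

\end{thebibliography}

\end{document}
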